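\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lt}{\mathsf{L}}
\newcommand{\rt}{\mathsf{R}}

\title{Short proofs of the edge bound for separated multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fox, Pach, and Suk showed that a multigraph on $n$ vertices has at most $64n^2\log n$ edges if it is drawn so that no two edges cross more than once, and any two parallel edges form a simple closed curve around some vertex. We prove this in less than a page, with $4$ in place of $64$, by deleting a vertex of minimum degree. No random sampling or dyadic decomposition is needed. We also give an independent elementary proof of the bound $50n^2$, which consists of counting the leaves of a binary tree twice. A quadratic bound was previously derived from a theorem of Przytycki, whose proof uses hyperbolic geometry.
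\end{abstract}

\section{Introduction}

In a \emph{topological multigraph}, the vertices are points of the plane, and each edge is a simple arc that joins two distinct vertices and avoids all the others. Two edges may share an interior point only if they properly \emph{cross} there. Edges with the same two endpoints are \emph{parallel}, and edges with no common endpoint are \emph{independent}. The multigraph is \emph{single-crossing} if no two of its edges, independent or not, cross more than once.

\smallskip

The crossing lemma~\cite{ACNS,L} guarantees $\Omega(e^3/n^2)$ crossings in every drawing of a simple graph with $n$ vertices and $e>4n$ edges. For multigraphs, Sz\'ekely's version~\cite{Sz} loses a factor equal to the largest edge multiplicity. Pach and T\'oth~\cite{PT} and Kaufmann, Pach, T\'oth, and Ueckerdt~\cite{KPTU} found classes of drawings for which this loss can be avoided. Their method requires a quadratic bound on the number of edges, and in~\cite{KPTU} such a bound was conjectured for single-crossing drawings with the following property.

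\begin{definition}
A topological multigraph is \emph{separated} if any two parallel edges form a simple closed curve whose interior contains a vertex. This interior is called a \emph{lens}, and the two edges are its \emph{sides}.
\end{definition}

The main theorem of Fox, Pach, and Suk~\cite{FPS} states that a separated single-crossing topological multigraph on $n$ vertices has at most $64n^2\log n$ edges. Our main purpose is to give a simpler proof, which also yields a smaller constant.

\begin{theorem}\label{main}
Every separated single-crossing topological multigraph $G$ on $n$ vertices satisfies $|E(G)|\le 4n^2\log n$.
\end{theorem}

The argument in~\cite{FPS} sorts the lenses into dyadic classes by the number of vertices they contain, selects a large class and a vertex lying in many of its lenses, and passes to a random subset of the vertices. In this subset it applies a linear bound for empty lenses with a common point. We keep only this linear bound, which is due to~\cite{FPS} and is proved in full below as Lemma~\ref{one}. Everything else is replaced by one observation: deleting a vertex empties only $O(n)$ lenses, so the theorem follows by induction. Induction by removing a point and counting the arcs that become equivalent was used earlier by Przytycki~\cite[Section~5]{P}, for arcs with two prescribed endpoints.

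\smallskip

The logarithm is known to be unnecessary. As pointed out in~\cite{HP,GISW}, the conjecture of~\cite{KPTU} follows from Przytycki's theorem~\cite{P} on non-homotopic arcs, which gives $|E(G)|\le 2n(n-1)$. Hubard and Parlier~\cite{HP} deduced the corresponding crossing lemma. Przytycki's proof compares areas of ideal triangles on a hyperbolic surface, and it controls their overlaps by means of deck transformations and homotopies of geodesic rays. At the expense of the constant, we show that the Jordan curve theorem and Euler's formula are enough.

\begin{theorem}\label{quad}
Every separated single-crossing topological multigraph $G$ on $n$ vertices satisfies $|E(G)|\le 50n^2$.
\end{theorem}

The ``forks'' in our proof of Theorem~\ref{quad} are modeled on the ``nibs'' and ``slits'' of~\cite{P}, and the idea of prolonging two arcs so as to force an extra crossing comes from there. Edges were encoded by their passage through a fixed plane graph in~\cite{GISW}. Reading off crossings from such codes is classical (see~\cite{CL}), as is counting words by their branchings (see~\cite{C}).

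\smallskip

Theorem~\ref{main} is proved in Section~\ref{sec:main} and Theorem~\ref{quad} in Section~\ref{sec:quad}. The two sections are independent, and either one establishes the theorem of~\cite{FPS}. As in~\cite{FPS}, loops are not allowed and $\log$ stands for the binary logarithm. Both theorems are trivial for $n=1$, so we assume that $n\ge2$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

We use the Hanani--Tutte theorem~\cite{H,T}: a graph is planar if it has a drawing in which any two independent edges cross an even number of times. The next lemma combines the two lemmas of~\cite[Section~2]{FPS}. The parity trick in its proof goes back to the study of thrackles~\cite{LPS}.

\begin{lemma}\label{one}
For every vertex $w$ of $G$, at most $4(n-2)$ lenses contain $w$ and no other vertex.
\end{lemma}

\begin{proof}
Pick one side of each such lens. A lens with only one vertex cannot be split by a third parallel edge, so two such lenses with the same endpoints would be disjoint, and could not both contain $w$. Hence the chosen sides form a simple graph $H$ on $V(G)\setminus\{w\}$, with one edge for each lens.

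Let $\ell,\ell'$ be two of these lenses with no common endpoint. Both ends of a side of $\ell$ lie outside $\ell'$, so this side crosses either both sides of $\ell'$ or neither. The same holds with $\ell$ and $\ell'$ exchanged. Thus, either all four pairs of sides cross or none does. In the latter case, the boundaries are disjoint closed curves around $w$, so one lens contains the endpoints of the other, which is impossible. Therefore, any two independent edges of $H$ cross exactly once.

Take a bipartite subgraph $H'$ with at least half of the edges of $H$, and let $a_1,a_2,\ldots$ be one of its vertex classes. For all $j<i$, pull a thin finger of every edge at $a_i$ over the vertex $a_j$. Such a move changes the parity of the number of crossings of this edge only with the edges at $a_j$. So the parity changes exactly once for each pair of independent edges, and $H'$ is planar by the Hanani--Tutte theorem. Being bipartite, it has at most $2(n-1)-2$ edges.
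\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(n)$ be the maximum number of edges. It is finite, as there are at most $n-1$ edges between any two vertices, and $f(2)=1$. For $n\ge3$, take a multigraph with $f(n)$ edges. Delete a vertex $w$ of degree at most $2f(n)/n$, together with one side of each lens whose only vertex is $w$. Every surviving lens still contains a vertex, so Lemma~\ref{one} gives
$$\frac{n-2}{n}\,f(n)-4(n-2)\le f(n-1).$$
Dividing by $(n-1)(n-2)$, we obtain
$$\frac{f(n)}{n(n-1)}\le\frac{f(n-1)}{(n-1)(n-2)}+\frac4{n-1}.$$
Summing these inequalities shows that $\frac{f(n)}{n(n-1)}\le\frac12+4\ln n\le4\log n$.
\end{proof}

\section{Proof of Theorem \ref{quad}}\label{sec:quad}

After a homeomorphism of the plane, we may assume that the edges of $G$ are polygonal. For each vertex $v$, draw a short segment $s_v$ centered at $v$ that meets $G$ only at $v$. Extend these $n$ segments to a triangulation $T$ of the sphere whose corners are their $2n$ endpoints and the point $\infty$. By Euler's formula, this takes $5n-3$ further arcs, which we call \emph{free}. We require the free arcs to meet the edges of $G$ in finitely many proper crossings and to avoid the crossing points of $G$. Subject to this, choose $T$ to have as few crossings with $G$ as possible.

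The arcs of $T$ cut each edge into \emph{pieces}. A \emph{gate} is an arc of $T$ together with a direction of passage across it, so there are $g=10n-6$ free gates and $2n$ others. Consider every edge in both directions. The \emph{route} of an edge directed from $u$ to $v$ is the sequence of gates that it meets. It begins on $s_u$, ends on $s_v$, and all its other gates are free.

\begin{lemma}\label{routes}
No piece has both ends on the same arc of $T$, and distinct directed edges have distinct routes.
\end{lemma}

\begin{proof}
Suppose that both ends of a piece $\alpha$ lie on an arc $s$. Then $s$ is free, and $\alpha$ and a subarc $\sigma\subset s$ bound a disc with no vertex in it. An edge that crosses $\alpha$ does so only once, so it also crosses $\sigma$. Redrawing $\sigma$ along $\alpha$, just outside the disc, therefore saves at least two crossings, contrary to the choice of $T$.

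Two directed edges with the same route are parallel, and the boundary of their lens crosses every arc of $T$ an even number of times. (At their endpoints $u,v$, it only touches $s_u$ and $s_v$.) Since $T$ is connected and $\infty$ is outside the lens, all corners of $T$ are outside. But the lens contains a vertex $w$, and hence the whole segment $s_w$, a contradiction.
\end{proof}

Thus, in a route, a gate $x$ has two possible successors, given by the other two arcs of the triangle ahead, and two possible predecessors, given by those of the triangle behind. In each pair, call \emph{left} the one that contains the left endpoint of $x$, as seen when passing through $x$, and call the other \emph{right}. For a nonempty sequence $M$ of gates, $M\lt$ and $M\rt$ denote $M$ followed by the left or right successor of its last gate. Similarly, $\lt M$ and $\rt M$ denote $M$ preceded by the left or right predecessor of its first gate. A \emph{switch} between two sequences is an occurrence of some $\lt M\rt$ in one of them, together with an occurrence of $\rt M\lt$ in the other.

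\begin{lemma}\label{switch}
Two routes have at most one switch, and no route has a switch with itself.
\end{lemma}

\begin{proof}
Let $e$ pass through $\lt M\rt$ and $e'$ through $\rt M\lt$. Their corresponding pieces lie in the same triangles. If no two corresponding pieces crossed, then $e$ would be to the left of $e'$ at the first gate of $M$, hence at all gates of $M$. Then $e$ could not leave to the right while $e'$ leaves to the left. So two corresponding pieces cross. These pieces determine the switch: we recover $M$ by following the two routes from them, in both directions, for as long as they agree. Hence distinct switches give distinct crossings. It remains to recall that two edges cross at most once and that no edge crosses itself.
\end{proof}

Call a sequence $P$ a \emph{fork} if some route begins with $P\lt$ and some route begins with $P\rt$.

\begin{lemma}\label{forks}
At most $g+1$ forks end with any given free gate.
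\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_k$ be these forks. Only the first gate of a fork is not free, so none of them is a terminal segment of another. Read backwards, they are therefore the leaves of a binary tree. Number them from left to right, so that for $a<b$ there is a sequence $N$ such that $P_a$ ends with $\lt N$ and $P_b$ ends with $\rt N$. Let $M_i$ be this sequence for the pair $P_i,P_{i+1}$. Then $M_1,\ldots,M_{k-1}$ are the $k-1$ distinct branching nodes of the tree, and they consist of free gates. It suffices to show that their first gates are distinct.

Observe that
\begin{equation}\label{star}
\text{for $a\le b$, there is no switch between $P_a\rt$ and $P_b$.}
\end{equation}
Indeed, $P_a\rt$ and $P_b\lt$ are initial segments of routes. For $a=b$, such a switch would be a switch of a route with itself. For $a<b$, it would be a second switch between $P_a\rt$ and $P_b\lt$, which already end with $\lt N\rt$ and $\rt N\lt$. Both are ruled out by Lemma~\ref{switch}.

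Suppose now that $M_i$ and $M_j$, with $i\ne j$, have the same first gate.

\smallskip
\emph{Case 1: Neither is an initial segment of the other.} Then one begins with $N\lt$ and the other with $N\rt$, for some $N$. We may assume that $i<j$. If $M_i$ begins with $N\lt$, then $P_{i+1}$ contains $\rt N\lt$ and $P_j$ contains $\lt N\rt$. Otherwise, $P_i$ contains $\lt N\rt$ and $P_{j+1}$ contains $\rt N\lt$. Either way, this contradicts~\eqref{star}.

\smallskip
\emph{Case 2: One of them, say $M_i$, is an initial segment of the other.} By left--right symmetry, we may assume that $M_j$ begins with $M_i\lt$, so that $P_{j+1}$ contains $\rt M_i\lt$. Since $P_i$ ends with $\lt M_i$ and $P_1$ is the leftmost leaf, there is a sequence $N$ such that $P_1$ ends with $\lt N$ and $\rt M_i$ ends with $\rt N$. Then $P_1\rt$ contains $\lt N\rt$ and $P_{j+1}$ contains $\rt N\lt$, again contradicting~\eqref{star}.
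\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
By Lemma~\ref{routes}, there are $2|E(G)|$ routes. None is an initial segment of another, so the routes with a given first gate are the leaves of a binary tree whose branching nodes are forks. A binary tree has one more leaf than branching nodes. Hence the number of routes exceeds the number of forks by at most $2n$. At most $2n$ forks consist of a single gate, and all the others end with a free gate. By Lemma~\ref{forks},
$$2|E(G)|\le 4n+g(g+1)=4n+(10n-6)(10n-5)\le100n^2.\qedhere$$
\end{proof}

\end{document}
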